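# Closed Online Dial-a-Ride with Preemption Beats Ratio 2 on the Line and on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the closed online dial-a-ride problem, a server transports requests that appear over time and must return to its origin as early as possible. The best deterministic competitive ratio on general metric spaces is 2. No better algorithm has been known for the line, even if preemption is allowed. We give a deterministic preemptive algorithm whose ratio is bounded away from 2, for every capacity, on the line and on every tree with finitely many leaves. The result also covers non-preemptive servers of unbounded capacity and the online traveling salesperson problem. Together with a lower bound for stars, it shows that the best ratio on trees with $k$ leaves is $2-k^{-\Theta(1)}$.

## 1 Introduction

An instance of online dial-a-ride consists of a metric space $(M,d)$ with an origin $O$ and a finite sequence of requests. A request $r=(a_r,b_r;t_r)$ becomes known at its release time $t_r>0$ and asks for an object to be moved from $a_r$ to $b_r$. A single server starts in $O$, moves with speed at most 1, and carries at most $c\in\mathbb N\cup\{\infty\}$ objects at once. It is never told that a request is the last one. If $a_r=b_r$ for all requests, we obtain the online traveling salesperson problem (TSP).

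We study the *closed* problem, in which the cost is the time at which all requests are served and the server is back in $O$. In the *open* problem, the return is not required. In the *preemptive* version, the server may put an object down anywhere and collect it later. A deterministic algorithm is *$\rho$-competitive* if its cost on every request sequence is at most $\rho$ times that of an optimal offline schedule that respects the release times. No additive constant is allowed, and running time is not restricted.

A 2-competitive algorithm for the closed problem has been known since 2000 [1, 12], and it is optimal on general metric spaces [3]. For the line, which models an elevator, it has remained open whether anything better is possible. Baligács, Disser, Mosis and Weckbecker [4] point out that this is unresolved even with preemption.

**Our results.** We answer the preemptive question, and we do so for all trees. A *tree with $k$ leaves* is a metric tree that is the union of $k$ paths starting in $O$, each of finite or infinite length. The half-line has $k=1$ and the line has $k=2$.

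**Theorem 1.** *On every tree with $k$ leaves and for every $c\in\mathbb N\cup\{\infty\}$, the algorithm HeadStart is $(2-10^{-62}k^{-48})$-competitive for closed preemptive online dial-a-ride.*

A server of unbounded capacity never needs to put an object down early. This gives the following.

**Corollary 1.** *There is a constant $\rho<2$ such that closed online dial-a-ride on the line has a deterministic $\rho$-competitive algorithm for every capacity in the preemptive version, and for $c=\infty$ in the non-preemptive version. Closed online TSP has competitive ratio below 2 on every tree with finitely many leaves.*

The dependence on the number of leaves cannot be avoided.

**Theorem 2.** *On the star with $k\ge 2$ edges of unit length, every deterministic algorithm has competitive ratio at least $2-5/(2k)$, already for closed online TSP.*

**Corollary 2.** *For every capacity, the best competitive ratio for closed preemptive online dial-a-ride on trees with $k$ leaves is $2-k^{-\Theta(1)}$ as $k\to\infty$.*

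The improvement in Theorem 1 is qualitative: the constant is tiny and has not been optimized. We do not settle the non-preemptive problem with finite capacity, and we prove no new bound for the open problem.

| closed dial-a-ride | half-line | line | general |
|---|---|---|---|
| lower bound, preemptive | 1.5 [10] | 1.64 [3] | 2 [3] |
| lower bound, non-preemptive | 1.71 [1] | 1.76 [7] | 2 [3] |
| previous upper bound | 2 | 2 | 2 [1, 12] |
| **new upper bound, preemptive** | $\mathbf{2-\varepsilon}$ | $\mathbf{2-\varepsilon}$ | |

*Table 1. Bounds on the deterministic competitive ratio.*

**Related work.** The upper bounds in Table 1 are due to Ascheuer, Krumke and Rambau [1] and to Feuerstein and Stougie [12]. Smaller ratios are known for closed online TSP: exactly 1.5 on the half-line [10], and exactly $(9+\sqrt{17})/8\approx1.64$ on the line [3, 9]. These algorithms use the fact that only the extreme requests matter, which fails for transportation requests. To our knowledge, no ratio below 2 was known for TSP on trees that branch.

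For the open problem, the algorithm Lazy was shown to be 2.618-competitive in [4] and 2.457-competitive in [5], and there is a lower bound of 2.0585 [8]. Open online TSP has ratio about 2.04 on the line [9], at most $1+\sqrt2$ in general [11], and at most 1.75 on the half-line [6]. Offline preemptive dial-a-ride on the line was solved by Atallah and Kosaraju [2] for $c=1$ and by Guan [13] for larger capacities.

Several ingredients of our algorithm come from this literature. Waiting until a time determined by the current optimum is the idea behind Smartstart [1]. Aborting whenever the origin can be reached by such a time is the rule of Lazy [4]; see also [11]. Comparing with a suffix of the optimal schedule is standard since [1, 3]. The sweep in Lemma 5 is a variant of the known offline methods [2, 13], and balanced partitions of intervals go back to de Werra [14]. The lower bound adapts the repeated releases of [3]. The three procedures Clip, Halve and Zigzag, and their analysis, are the new contribution.

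## 2 Notation and definition of the algorithm

Fix a tree $M$ with $k$ leaves and write $|x|=d(O,x)$. No server can reach $a_r$ before time $|a_r|$. We may therefore ignore $r$ until then and assume that its *slack*
$$\sigma_r:=t_r-|a_r|$$
is nonnegative.

Let $\mathrm{Opt}[t]$ be an optimal schedule for all requests released by time $t$, and let $\mathrm{Opt}(t)$ be its cost. Let $D(t)$ be the largest distance from $O$ of a source or destination of these requests. Both functions are nondecreasing and change only at release times. For $t\ge t_r$ we have
$$\mathrm{Opt}(t)\ge t_r+|a_r|=2t_r-\sigma_r,\qquad \mathrm{Opt}(t)\ge 2D(t). \tag{1}$$

All schedules that we consider move an object only forward along the path from its source to its destination. This is no restriction. Instead of carrying an object backward or off its path, a server can put it down, because in a tree the object would have to pass that point again. Likewise, schedules for requests released by time $t$ stay within distance $D(t)$ of $O$.

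We write $p_t$ for the position of our server at time $t$, and $x_r$ for the current position of the object of $r$. A *tour* for a set of released requests starts at the server's position, brings the objects from their current positions to their destinations, and ends in $O$.

For a set $R$ of requests and a point $x$, the *loads* $\ell_R^+(x)$ and $\ell_R^-(x)$ count the requests whose remaining path passes $x$ away from $O$ and towards $O$, respectively. We ignore the finitely many endpoints and branching points. A subset $H\subseteq R$ is a *half* of $R$ if $\ell_H^\pm\le\ell_R^\pm/2+k^2$ everywhere. Lemma 5 shows that every set can be split into two halves.

To obtain ratio 2, it suffices to wait in $O$ until time $\mathrm{Opt}(t)$ and then to serve everything known. To do better, we first gain a *head start* $G$: a state from which all requests, including future ones, can be served in $G$ time units less than the optimum needs. Clip gains a head start when some request is far away. Halve deals with instances whose cost comes from heavy traffic close to the origin.

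A head start alone is not enough. The adversary can let $\mathrm{Opt}(t)$ grow as fast as $t$, so that a waiting server sees its head start become negligible. Zigzag forces a moment at which the server can safely commit to a tour before this happens.

We use the constants
$$\eta=10^{-5}k^{-4},\qquad\beta=10^{-14}k^{-12},\qquad\varepsilon=10^{-6}\beta^4,\qquad\rho=2-\varepsilon,$$
and the threshold $\theta(t)=\max\{1.8\,D(t),\ \beta\,\mathrm{Opt}(t)\}$.

**Algorithm HeadStart.**

- *Upon receiving a request at time $t$:* If $t+|p_t|\le\theta(t)$, perform a *reset*. That is, abort the current procedure, unload, go to $O$, and wait until the first time $s$ with $s\ge\theta(s)$. Then $s=\theta(s)$. If $s=1.8\,D(s)$, run Clip. Otherwise, run Halve.
- *Upon being idle in $O$ with unserved requests:* Run Zigzag$(O,\,t_{\min}/6)$, where $t_{\min}$ is the earliest release time of an unserved request.

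**Clip** (started at time $s$). Choose a source or destination $y$ with $|y|=D(s)$. Let $z$ be the point on the path from $O$ to $y$ with $|z|=D(s)/50$. Let $M_z$ be the subtree of all points whose path to $O$ contains $z$.

1. Follow $\mathrm{Opt}[s]$, skipping the time it spends in $M_z\setminus\{z\}$. In doing so, bring each object that was released by time $s$ and lies outside $M_z$ to its destination, or to $z$ if its destination is in $M_z$.
2. Go to $z$ and run Zigzag$(z,|z|)$.

**Halve** (started at time $s$). Let $T=\mathrm{Opt}(s)$ and $u=s+T/2$.

1. Follow $\mathrm{Opt}[s]$, delayed by $s$, until time $u$. If $\mathrm{Opt}(u)\ge(1+8\beta)T$, complete it and stop.
2. Otherwise, unload and return to $O$. Split the unserved requests released by time $u$ into two halves. Serve the first half by a shortest tour, ending at some time $v$. If $\mathrm{Opt}(v)\ge(1+8\eta)T$, serve the second half by a shortest tour and stop.
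3. Otherwise, serve all unserved requests released by time $v$ by a shortest tour and stop.

**Zigzag$(z,G)$** (started in $z$ at time $t_0$). Wait until time $T_0:=\max\{t_0,\mathrm{Opt}(t_0)\}$. Round $j=0,1,\dots$ begins in $z$ at time $T_j$. Let $S_j$ be a shortest tour for the unserved requests released by time $t_j$.

1. Follow $S_j$, staying in $O$ if it ends, until the first time $t_{j+1}\ge T_j$ with $\mathrm{Opt}(t_{j+1})\le 2t_{j+1}-T_j$.
2. Unload and retrace this movement backwards, arriving in $z$ at time $T_{j+1}:=2t_{j+1}-T_j$.

Here and below, $t_0,t_1,\dots$ denote these times, not release times. The server's progress along $S_j$ is $x_j(t)=t-T_j$ in step 1 and $x_j(t)=T_{j+1}-t$ in step 2. Define
$$C_j(t)=t+T_j-G-x_j(t),\qquad \lambda_j(t)=\min\{\sigma_r:\ r\text{ is released in }(t_j,t]\},$$
where $\min\emptyset=\infty$. At the first moment $t$ of the round, including its start and end, at which
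$$C_j(t)+G/2\le\mathrm{Opt}(t)+\lambda_j(t), \tag{2}$$
the server *commits*: it moves forward along $S_j$, completes it, and stops. Condition (2) can only become true at the start of a round or at a release time.

## 3 Analysis of HeadStart

In this section, we prove Theorem 1. Fix a request sequence. If $c=\infty$, we may replace $c$ in the analysis by the total number of requests.

We only need to consider what happens after the last reset. From now on, $s$ is the time at which the server stops waiting after that reset, with $s=0$ if there is no reset.

We first make the notion of a head start precise. The *lead* of an unserved or future request $r$ at a point $z$ is
$$t_r+d(a_r,x_r)-d(z,x_r).$$
By the triangle inequality, the lead does not decrease when the object moves forward along its path. In particular, the lead at $O$ is at least $\sigma_r$.

**Lemma 1.** *Let the server be in $z$ at some time not earlier than $t$. Suppose that some requests released by time $t$ are unserved, and that each of them has lead at least $G$ at $z$. Then they can be served by a tour of length at most $\mathrm{Opt}(t)-G$.*

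*Proof.* For each such request $r$, let $\tau_r$ be the time at which $\mathrm{Opt}[t]$ moves its object onward from $x_r$, or serves it if $a_r=b_r$. Then $\tau_r\ge t_r+d(a_r,x_r)$. Choose $r$ with the smallest $\tau_r$. Go to $x_r$ and imitate $\mathrm{Opt}[t]$ from time $\tau_r$ on. This takes time $d(z,x_r)+\mathrm{Opt}(t)-\tau_r\le\mathrm{Opt}(t)-G$. ∎

Next, we observe that a request with small slack would have caused a reset.

**Lemma 2.** *For all $t\ge s$, we have $\mathrm{Opt}(t)\le1.5\,t/\beta$. Every request $r$ released after time $s$ has $\sigma_r\ge t_r/6$.*

*Proof.* The inequality $\theta(t)\le t+|p_t|$ holds at time $s$. It also holds at every later release time, since there is no further reset. As $t+|p_t|$ is nondecreasing, it holds for all $t\ge s$.

The server's movement consists of parts, each of which begins at some time $t'$ in a point $q$ with $|q|\le D(t')/50$ and stays within distance $D(t')$ of $O$. From $1.8D(t')\le t'+|q|$ we get $t'\ge D(t')+|q|$. During this part, $|p_t|\le D(t')$ and $|p_t|\le|q|+t-t'$. Adding these bounds gives $2|p_t|\le t$.

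Hence $\theta(t)\le1.5\,t$ for all $t\ge s$. This gives the first claim. It also gives $|a_r|\le D(t_r)\le 5t_r/6$ for $t_r>s$. ∎

The proof of Theorem 1 is an induction over the procedures run after time $s$. It uses the following two notions. In both, $L$ is the length of a shortest tour for the currently unserved requests, with $L=0$ if the server is in $O$ and there are none.

**Definition 1.** A procedure *stops well* if it stops in $O$ at a time $C$ such that

- (S1) all requests released by some time $t^*\ge\max\{s,\beta C/6\}$ are served, and
- (S2) $C+L\le\rho\,\mathrm{Opt}(C)$.

A call of Zigzag$(z,G)$ at time $t_0\ge s$ is *admissible* if

- (A1) $|z|\le G\le\mathrm{Opt}(t_0)/2$, and all unserved and future requests have lead at least $G$ at $z$,
- (A2) $T_0\le135\,G/\beta^2$, and
- (A3) $t_0\le\mathrm{Opt}(t_0)$ or $t_0+L\le\rho\,\mathrm{Opt}(t_0)$.

The next lemma is the core of the analysis. Each round without a commitment lowers a nonnegative potential by $G/2$, so the adversary cannot delay the server for long.

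**Lemma 3.** *Every admissible call of Zigzag stops well.*

*Proof.* If $t_0>\mathrm{Opt}(t_0)$, the server commits immediately, because $\lambda_0(t_0)=\infty$.

Otherwise, $T_j=\mathrm{Opt}(t_j)$ in every round. Indeed, the function $2t-T_j-\mathrm{Opt}(t)$ is nonpositive at $t=T_j$ and has only downward jumps, so it vanishes at $t_{j+1}$. In this case we also have $t\le\mathrm{Opt}(t)$ throughout all rounds.

In both cases, (A1) and Lemma 1 show that $S_j$ has length at most $T_j-G$. If $S_j$ has nothing to serve, its length is $|z|\le T_j-G$.

By definition,
$$C_j(t)=\begin{cases}2T_j-G&\text{in step 1,}\\ 2t-G-(T_{j+1}-T_j)&\text{in step 2,}\end{cases}\qquad\text{so}\quad C_j(t)\le2t-G. \tag{3}$$
As long as (2) fails in step 1, we have $2t-T_j\le\mathrm{Opt}(t)<2T_j$. Thus the progress never exceeds $T_j/2\le T_j-G$, and $T_{j+1}\le2T_j$ if step 2 is reached. Consequently, a commitment at time $t$ in round $j$ leads to a stop at a time
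$$C\le C_j(t)\le3T_j. \tag{4}$$

*The number of rounds.* Suppose the server does not commit at the start of round $j$. Then $\lambda_j:=\lambda_j(T_j)$ is finite, and we define
$$\psi_j:=T_j-\lambda_j\in[0,T_j].$$
If a request released at a time $t>T_j$ attains the minimum $\lambda_j(t)$, then (1) gives $\mathrm{Opt}(t)+\lambda_j(t)\ge2t$. By (3), the server then commits. Hence $\lambda_j(t)=\lambda_j$ as long as the server has not committed.

Suppose that round $j$ ends without a commitment. The failure of (2) at time $t_{j+1}$ reads $2T_j-G/2>T_{j+1}+\lambda_j$. Therefore
$$T_{j+1}-T_j<\psi_j. \tag{5}$$
Suppose further that the server does not commit at the start of round $j+1$. Then $\lambda_{j+1}$ is the slack of a request released at some time $t\in(t_{j+1},T_{j+1}]$, that is, during step 2 of round $j$. By (1), $\mathrm{Opt}(t)\ge2t-\lambda_{j+1}$. The failure of (2) at time $t$ gives
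$$2t-G/2-(T_{j+1}-T_j)>2t-\lambda_{j+1}+\lambda_j,$$
which means
$$\psi_{j+1}<\psi_j-G/2. \tag{6}$$

Let $\Lambda=135/\beta^2$, so that $\psi_0\le T_0\le\Lambda G$ by (A2). By (6), the server commits in some round $j\le2\Lambda+1$. By (5), $T_j\le(j+1)T_0$. Now (4) yields $C\le7\Lambda^2G$. Since $28\,\varepsilon\Lambda^2\le1$, we conclude that
$$G\ge4\varepsilon C. \tag{7}$$

*Property (S1).* Let the server commit at time $t$ in round $j$, and take $t^*=t_j$. If $j\ge1$, then $t_j=(T_{j-1}+T_j)/2\ge T_j/2$, so $C\le6t_j$. If $j=0$, Lemma 2 gives $C\le3T_0\le4.5\,t_0/\beta$.

*Property (S2).* First assume that no request is unserved at time $C$. If $t_0>\mathrm{Opt}(t_0)$, then $C\le\rho\,\mathrm{Opt}(t_0)$ by (A3). Otherwise, (3), (4) and (7) give
$$(1+4\varepsilon)C\le C+G\le2t\le2\,\mathrm{Opt}(C),$$
which implies $C\le\rho\,\mathrm{Opt}(C)$.

Now assume that there are unserved requests at time $C$, and let $r$ be one of minimum slack. By Lemma 1, $L\le\mathrm{Opt}(C)-\sigma_r$. The request $r$ was released after time $t_j$. We claim that
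$$C+G/2\le\mathrm{Opt}(C)+\sigma_r.$$
If $r$ was released by time $t$, this follows from (2) and (4). If it was released later, then $C+G\le2t\le2t_r\le\mathrm{Opt}(C)+\sigma_r$ by (3), (4) and (1).

With (7), the claim gives $(1+2\varepsilon)C\le\mathrm{Opt}(C)+\sigma_r$. Hence
$$C-\sigma_r\le\frac{\mathrm{Opt}(C)}{1+2\varepsilon}\le(1-\varepsilon)\,\mathrm{Opt}(C),$$
and so $C+L\le\rho\,\mathrm{Opt}(C)$. ∎

We now turn to the two procedures that can follow a reset.

**Lemma 4.** *If Clip is run at time $s$, its call of Zigzag is admissible.*

*Proof.* Let $D=D(s)$ and $T=\mathrm{Opt}(s)$. Then $G=|z|=D/50$ and $\beta T\le s=1.8D$.

The schedule $\mathrm{Opt}[s]$ visits $y$, so it spends at least $2(D-|z|)=1.96D$ time units in $M_z\setminus\{z\}$. Zigzag is therefore called at a time
$$t_0\le1.8D+(T-1.96D)+0.02D<T.$$
This proves (A3). By Lemma 2, $T_0=\mathrm{Opt}(t_0)\le1.5\,T/\beta\le2.7D/\beta^2=135\,G/\beta^2$, which is (A2).

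For (A1), note that $\mathrm{Opt}(t_0)\ge2D\ge2G$. Every unserved request $r$ released by time $s$ now has $x_r\in M_z$. Its lead at $z$ is at least
$$|a_r|+d(a_r,x_r)-(|x_r|-|z|)\ge|z|=G.$$
By Lemma 2, every later request has lead at least $\sigma_r-|z|\ge s/6-|z|=0.28D\ge G$. ∎

To analyze Halve, we need that heavy traffic in a small ball can be served almost at the cost of its *flow bound*
$$V(R):=\frac2c\int_M\max\{\ell_R^+(x),\ell_R^-(x)\}\,dx.$$
A closed schedule passes every point equally often in both directions. Hence $V(R)\le\mathrm{Opt}(t)$ if all requests in $R$ are released by time $t$.

**Lemma 5.** *Let $R$ be a set of released requests whose objects and destinations lie within distance $D$ of $O$.*

*(a) $R$ can be split into two halves.*

*(b) For every $\delta\in(0,1]$, there is a tour from $O$ for $R$ of length at most $(1+\delta)V(R)+48k^4D/\delta$.*

*Proof.* The ball of radius $D$ around $O$ is a tree of total length at most $kD$ with at most $k+1$ endpoints. The origin and the branching points cut it into at most $2k$ *segments*.

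Assign each request to a directed path between two endpoints that contains its remaining path in the right direction. This divides $R$ into at most $2k^2$ *groups*, each of which is a family of intervals on a path.

A family of intervals with load $\ell$ can be split into $N$ classes, each with load at most $\lceil\ell/N\rceil$ everywhere [14]. Indeed, the incidence matrix is totally unimodular, so some subfamily has load between $\lfloor\ell/N\rfloor$ and $\lceil\ell/N\rceil$ everywhere. Remove it and continue by induction. Applying this to each group with $N=2$ proves (a).

For (b), first consider requests on a single interval $I$. Let $n(x)=\max\{\lceil\ell^+(x)/c\rceil,\lceil\ell^-(x)/c\rceil\}$. We claim that the requests can be served by a round trip from the left end of $I$ of length at most $2\int_I\max\{1,n(x)\}\,dx$.

Sweep $I$ to the right. Among the undelivered right-going objects that are on board or at the current position, always carry the at most $c$ with the farthest destinations. Sweep back in the same way for the left-going objects. If an object is left behind, the server is full along the whole remaining path of that object. The two sweeps therefore reduce $n$ by one wherever it is positive.

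The remaining requests lie in disjoint closed subintervals on which originally $n\ge2$. By induction on $\max n$, each subinterval is served by a round trip from its left end. We insert this trip when the return sweep reaches that end, putting down the current load in the meantime. This proves the claim.

Now let $N=\lceil2k/\delta\rceil$ and split every group into $N$ classes as above. We use $N+2k$ stages. In stage $q$, the server walks around the ball once and performs one round trip on each segment. If this segment is the $i$-th segment on the path of a group, the round trip does the transports on this segment for class $q-i+1$ of the group, if that class exists. These objects have been moved over all preceding segments in earlier stages. Requests with $a_r=b_r$ are served during the first walk.

In one stage, the load in each direction is at most $\ell_R^\pm/N+2k^2$. By the claim, the stage takes time at most
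$$V(R)/N+2(2k^2+1)kD+2kD\le V(R)/N+8k^3D.$$
Since $N+2k\le(1+\delta)N\le6k/\delta$, part (b) follows. ∎

**Lemma 6.** *If Halve is run at time $s$, it stops well.*

*Proof.* Here $s=\beta T$ and $D(s)\le\beta T$.

For $t\ge s$, delete from $\mathrm{Opt}[t]$ the time it spends at distance more than $D(s)$ from $O$, and start the resulting schedule at time $s$. It serves all requests released by time $s$. Thus $T\le s+\mathrm{Opt}(t)-2(D(t)-D(s))$, which gives
$$D(t)\le\tfrac12(\mathrm{Opt}(t)-T)+2\beta T. \tag{8}$$

Suppose that Halve stops at time $C$, having served all requests released by time $t^*$. Put $T'=\mathrm{Opt}(C)$. Every unserved request has slack at least $t^*-D(C)$. If there is such a request, Lemma 1 and (8) give
$$C+L\le(C-t^*)+\tfrac32T'-\tfrac12T+2\beta T. \tag{9}$$
If there is none, (9) still holds provided that $t^*\le T$.

*Stop in step 1.* We have $t^*=s$ and $C-t^*\le T$, so (S1) holds. Since $T'\ge(1+8\beta)T$, inequality (9) gives
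$$C+L\le\tfrac32T'+\left(\tfrac12+2\beta\right)T\le(2-\beta)T'.$$

*Stop in step 2.* Whenever step 2 is reached, $\mathrm{Opt}(u)<(1+8\beta)T$, and so $D(u)\le6\beta T$ by (8). Let $P$ be the set that is split. Each of its halves has flow bound at most $V(P)/2+2k^3D(u)$.

We apply Lemma 5 with $\delta=\eta/2$. The return to $O$ and the tour for one half together take time at most
$$\beta T+\tfrac12\left(1+\tfrac\eta2\right)(1+8\beta)T+\frac{624k^4\beta}{\eta}\,T\ \le\ \tfrac12(1+\eta)T, \tag{10}$$
where we used $\beta=\eta^2/(10^4k^4)$.

If Halve stops in step 2, then $t^*=u\in[T/2,T]$ and $C-t^*\le(1+\eta)T$, so (S1) holds. Since $T'\ge(1+8\eta)T$, inequality (9) gives
$$C+L\le\tfrac32T'+\left(\tfrac12+2\eta\right)T\le(2-\eta)T'.$$

*Stop in step 3.* Now $\mathrm{Opt}(v)<(1+8\eta)T$, and so $D(v)\le5\eta T$ by (8). The last tour serves the set $R=H\cup F$, where $H$ is the second half of $P$ and $F$ contains the requests released in $(u,v]$.

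Let $\mathrm{Opt}[v]$ pass the point $x$ exactly $n(x)$ times in each direction. Let $m^+(x)$ and $m^-(x)$ count its passes in the two directions after time $u$. Then $\ell_P^\pm+\ell_F^\pm\le cn$ and $\ell_F^\pm\le cm^\pm$. Therefore
$$\ell_R^\pm\le\tfrac12\ell_P^\pm+k^2+\ell_F^\pm\le\tfrac c2(n+m^\pm)+k^2.$$
We have $\int n\le\mathrm{Opt}(v)/2$. The numbers $m^+$ and $m^-$ differ by at most one, and only on the path from $O$ to the position of $\mathrm{Opt}[v]$ at time $u$. Thus $\int\max\{m^+,m^-\}\le(\mathrm{Opt}(v)-u+D(v))/2$. Using $u\ge T/2$, we obtain
$$V(R)\le\mathrm{Opt}(v)-\tfrac u2+3k^3D(v)\le\left(\tfrac34+8\eta\right)T+3k^3D(v).$$
By Lemma 5 with $\delta=1/15$, the last tour has length at most
$$0.8\,T+9\eta T+724k^4D(v)\le0.84\,T.$$

By (10), $T/2\le v\le(1+\eta)T$. Hence $C\le1.85\,T$, and (S1) holds with $t^*=v$. If no request is unserved at time $C$, this also proves (S2). Otherwise, (9) gives $C+L\le\tfrac32T'+0.35\,T\le1.85\,T'$. ∎

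*Proof of Theorem 1.* If there is a reset, the procedure that follows the last one stops well, by Lemmas 3, 4 and 6. All other procedures run after time $s$ are calls of Zigzag$(O,G)$ with $G=t_{\min}/6$. We show by induction that each such call is admissible, so that it stops well by Lemma 3.

Let $t_0$ be the time of the call. All unserved and future requests are released at or after time $t_{\min}>s$. By Lemma 2, their lead at $O$ is at least $G$. Since also $\mathrm{Opt}(t_0)\ge t_{\min}$, property (A1) holds.

If the call directly follows a stop, then (S1) gives $t_{\min}\ge\beta t_0/6$, and (S2) gives (A3). Otherwise, the server was waiting idly for a request. Then $t_0=t_{\min}\le\mathrm{Opt}(t_0)$, and (A3) holds again. In both cases, Lemma 2 gives
$$T_0\le1.5\,t_0/\beta\le54\,G/\beta^2,$$
which implies (A2).

Each of these calls serves at least one request, so there is a last stop, say at time $C$. At that time all requests are served and the server is in $O$. By (S2), $C\le\rho\,\mathrm{Opt}(C)$. Finally, $\rho=2-10^{-62}k^{-48}$. ∎

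## 4 Lower bound for trees

We now prove Theorem 2. Together with Theorem 1, it yields Corollary 2. The adversary renews every request that the server serves, while the optimum follows closely behind the server.

*Proof of Theorem 2.* Let $O$ be the center of the star, and let $H=2k-2$. At time 1, release a request at every leaf. At each time $t=2,3,\dots,H$, release a new request at the leaf that the server has visited during $[t-1,t]$, if there is one.

Consider the situation at time $H$. A leaf that the server has never visited still holds its first request. A leaf that it last visited at a time $\tau<H$ holds a request released at time $\lfloor\tau\rfloor+1$. Hence at least $k-1$ leaves hold unserved requests. Visiting them and returning to $O$ takes at least $2k-3$ time units. The cost of the algorithm is therefore at least $4k-5$.

Order the leaves by decreasing time of their last visit in $[0,H]$, with the unvisited leaves at the end. Visits to different leaves are at least 2 time units apart. So the $j$-th leaf is not visited during $(H-2(j-1),H]$, and its last request is released by time $2k+1-2j$.

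An offline server can visit the $j$-th leaf at exactly this time, for $j=k,\dots,1$, and return to $O$ at time $2k$. The ratio is thus at least $(4k-5)/(2k)=2-5/(2k)$. ∎

## References

1. N. Ascheuer, S. O. Krumke, J. Rambau. Online dial-a-ride problems: Minimizing the completion time. STACS 2000.
2. M. J. Atallah, S. R. Kosaraju. Efficient solutions to some transportation problems with applications to minimizing robot arm travel. SIAM J. Comput. 17, 1988.
3. G. Ausiello, E. Feuerstein, S. Leonardi, L. Stougie, M. Talamo. Algorithms for the on-line travelling salesman. Algorithmica 29, 2001.
4. J. Baligács, Y. Disser, N. Mosis, D. Weckbecker. An improved algorithm for open online dial-a-ride. WAOA 2022. arXiv:2210.13854.
5. J. Baligács, Y. Disser, F. Soheil, D. Weckbecker. Tight analysis of the lazy algorithm for open online dial-a-ride. WADS 2023. arXiv:2210.13850.
6. J. Baligács, Y. Disser, L. Thelen. Improved bounds for online TSP on the half-line. SWAT 2026. arXiv:2611.24385.
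7. A. Birx. Competitive analysis of the online dial-a-ride problem. PhD thesis, TU Darmstadt, 2020.
8. A. Birx, Y. Disser, K. Schewior. Improved bounds for open online dial-a-ride on the line. APPROX 2019. arXiv:1907.02858.
9. A. Bjelde, Y. Disser, J. Hackfeld, C. Hansknecht, M. Lipmann, J. Meißner, K. Schewior, M. Schlöter, L. Stougie. Tight bounds for online TSP on the line. SODA 2017.
10. M. Blom, S. O. Krumke, W. E. de Paepe, L. Stougie. The online TSP against fair adversaries. INFORMS J. Comput. 13, 2001.
11. V. Bonifaci, L. Stougie. Online $k$-server routing problems. Theory Comput. Syst. 45, 2009.
12. E. Feuerstein, L. Stougie. On-line single-server dial-a-ride problems. Theor. Comput. Sci. 268, 2001.
13. D. J. Guan. Routing a vehicle of capacity greater than one. Discrete Appl. Math. 81, 1998.
14. D. de Werra. Equitable colorations of graphs. Revue française d'informatique et de recherche opérationnelle 5, 1971.
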